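# Degree Sequences of Temporally $k$-Connected Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A temporal graph is *temporally $k$-connected* if it stays temporally connected after any $k-1$ of its edges fail. Casteigts, Döring, and Morawietz characterized the degree sequences that can be realized for $k=1$, and asked about larger $k$ and about directed graphs. For every $k$, we characterize the realizable multigraphical sequences with $m\ge (k+1)(n-1)-1$ edges, and show that this range is best possible for the characterization. The same characterization holds for simple graphs when $m\ge 2k(n-1)$. We also show that minimum degree $k+4$ is enough for multigraphs with $n\ge14$, and that the least possible number of edges is $(k+3)n/2-O(\log n)$. This closes, up to the logarithmic term, a gap in fault-tolerant gossiping that dates from 1986. For directed multigraphs, we give a complete characterization for all $k$.

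## 1 Introduction

In the gossip problem, $n$ agents make a fixed sequence of two-way calls until everyone knows every secret. For $n\ge4$, this takes $2n-4$ calls [1, 7]. Such a schedule is a temporally connected graph, with the calls as time-labeled edges. It is NP-complete to decide whether the edges of a given graph can be scheduled in this way [5], even for planar graphs of maximum degree five [13].

Casteigts, Döring, and Morawietz [4] prescribe only the degrees $d_1\ge\dots\ge d_n$, and hence the number $m$ of edges. They prove that a graphical sequence with $n\ge 4$ has a temporally connected realization exactly in the following two cases:

- $m\ge 2n-3$, $d_{n-1}\ge2$, and $d_n\ge1$;
- $m=2n-4$, $d_n\ge 2$, and $d_1<n-1$.

For multigraphs, the condition $d_1<n-1$ is dropped. They propose temporal $k$-connectivity and directed graphs as further directions. We are not aware of later work on degree sequences in either setting.

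For $k\ge 2$, even the analogue of the number $2n-4$ was unknown. Let $\mu(n,k)$ be the least number of calls in a schedule that tolerates $k-1$ failures. Berman and Hawrylycz [3] proved, for $k\le n-1$,
$$\left\lceil \tfrac{(k+3)(n-1)}2\right\rceil-2\lceil\sqrt n\,\rceil+1\ \le\ \mu(n,k)\ \le\ \left\lfloor (k+\tfrac12)(n-1)\right\rfloor .$$
Further bounds appear in [6, 10, 11, 12]. Hasunuma and Nagamochi [10] obtained the lower bound $kn/2+5n/4-O(\log n)$ for all $k$, and the upper bound $kn/2+O(n\log n)$. Hovnanyan et al. [12] obtained the upper bounds $2kn/3+O(n)$ and, for even $n$, $(k-1+\lceil\log_2n\rceil)n/2$. For large $k$, these bounds leave a gap of order $n\cdot\min(k,\log n)$.

In this work, we study the realization problem for every $k$, and close this gap along the way.

### 1.1 Main results

We call a sequence *$k$-TC-realizable* if it is the degree sequence of a temporally $k$-connected graph. For graphical sequences, we require this graph to be simple. Throughout, $k\ge1$ is arbitrary and may depend on $n$.

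**Theorem 1.1.** *A multigraphical sequence with $n\ge4$ and $m\ge(k+1)(n-1)-1$ is $k$-TC-realizable if and only if $d_{n-1}\ge k+1$ and $d_n\ge k$. For every $k$ and every $n\ge5$, this statement becomes false if the bound on $m$ is lowered by one.*

For $k=1$, this is the case $m\ge 2n-3$ of [4]. For simple graphs, we obtain the same conditions in a smaller range.

**Theorem 1.2.** *A graphical sequence with $n\ge3$ and $m\ge 2k(n-1)$ is $k$-TC-realizable if and only if $d_{n-1}\ge k+1$ and $d_n\ge k$.*

A slightly larger minimum degree allows far fewer edges, about half as many when $k$ is large.

**Theorem 1.3.** *Let $\mathbf d$ be a multigraphical sequence with $n\ge14$.*

1. *If $m<(k+3)n/2-\log_2n-2$, then $\mathbf d$ is not $k$-TC-realizable.*
2. *If $d_n\ge k+3$, and $d_4\ge k+4$ or $n\equiv2\pmod 4$, then $\mathbf d$ is $k$-TC-realizable.*

In particular, for $n\ge14$, an $r$-regular multigraphical sequence is realizable if $r\ge k+4$ and is not realizable if $r\le k+2$. We also obtain the analogue of the bound $2n-4$.

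**Theorem 1.4.** *For all $k\ge1$ and $n\ge14$,*
$$\frac{(k+3)n}2-\log_2n-2\ \le\ \mu(n,k)\ \le\ \frac{(k+3)n}2+1 .$$
*If $n$ is large in terms of $k$, the upper bound is attained by a simple graph or improved by one. The logarithmic term cannot be replaced by a constant: $\mu(n,2)\le 5n/2-\frac12\log_2n-1$ for infinitely many $n$.*

For directed multigraphs, the answer is complete.

**Theorem 1.5.** *Let $(d_i^+,d_i^-)_{i=1}^n$, with $n\ge2$, be the out- and in-degrees of a loopless directed multigraph with $m$ arcs. This sequence is $k$-TC-realizable if and only if $m\ge(k+1)n-2$ and $d_i^+,d_i^-\ge k$ for all $i$.*

The number $(k+1)n-2$ is the known minimum number of one-way calls [3] (see [9] for $k=1$). What Theorem 1.5 adds is that the distribution of the degrees causes no further obstruction.

Our undirected results do not classify every sequence. Section 6 lists the cases that remain.

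### 1.2 Technical overview

The classical schedules gather all secrets at one vertex and then broadcast them [1]. We keep this idea, but let the moment of the switch depend on the failures.

For Theorem 1.1, we use $k+1$ rounds of about $n$ edges. Each inner round serves both as a gathering and as a broadcast. For Theorem 1.2, we combine the two tools used in [4], laying off and tree packing.

The main construction is the one behind Theorem 1.3, where a round may have only about $n/2$ edges. We split the vertices into four classes, and each round is a path alternating between two consecutive classes. A round without failures informs two classes. The next round informs a third, even if one of its edges fails. The fourth class is an independent set, and each of its vertices has one more remaining edge than there are remaining failures.

Our lower bound follows the usual approach of cutting the schedule after about $n$ calls [3]. The gain comes from choosing two secrets that only $O(\log n)$ agents know at that moment.

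## 2 Definitions and Known Results

Graphs have no loops, and may have parallel edges unless they are called simple. In a *temporal graph*, every edge has one time label, and adjacent edges have different labels. As in [4], parallel edges model repeated calls. Breaking ties does not affect reachability, so we assume that all labels are distinct.

A *temporal path* is a path with increasing labels, and $u$ *reaches* $v$ if there is such a path from $u$ to $v$. Every walk with non-decreasing labels contains a temporal path between its ends. A temporal graph is *temporally $k$-connected* ($k$-TC) if every vertex reaches every other vertex after the deletion of any set of at most $k-1$ edges. We call the deleted edges *faulty*. In an undirected graph, reversing the order of the labels preserves this property. We study the following problem.

> **Degree Sequence $k$-TC Realization**
> **Input:** A sequence $\mathbf d=(d_1,\dots,d_n)$ with $d_1\ge\dots\ge d_n$.
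> **Question:** Is there a $k$-TC graph on $v_1,\dots,v_n$ in which $v_i$ has degree $d_i$?

We write $m=\frac12\sum_i d_i$.

### 2.1 (Multi)graphical degree sequences

We use three classical results, all of which are also recalled in [4].

**Theorem 2.1** ([8]). *A sequence of non-negative integers is multigraphical if and only if its sum is even and its largest entry is at most the sum of the others.*

**Lemma 2.2** (laying off [8, 14]). *If $\mathbf d$ is graphical, then so is the sequence obtained by deleting $d_n$ and decreasing the first $d_n$ entries by one.*

**Theorem 2.3** ([15]; [16] for $p=2$). *A graphical sequence with $n\ge2$, $d_n\ge p$, and $m\ge p(n-1)$ has a simple realization with $p$ edge-disjoint spanning trees.*

### 2.2 Pivots

**Definition 2.4.** A vertex $h$ is a *$k$-pivot* if, for every set of at most $k-1$ faulty edges, there is a time $t$ such that, avoiding these edges, every vertex reaches $h$ using labels at most $t$, and $h$ reaches every vertex using labels at least $t$.

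A graph with a $k$-pivot is $k$-TC. Adding edges preserves both properties.

**Lemma 2.5.** *Let $-\infty=t_0<t_1<\dots<t_k<t_{k+1}=\infty$. Suppose that, for each $j\in[1,k]$, every vertex reaches $h$ using labels in $(t_{j-1},t_j]$, and $h$ reaches every vertex using labels in $[t_j,t_{j+1})$. Then $h$ is a $k$-pivot.*

*Proof.* One of the $k$ intervals $(t_{j-1},t_j]$ contains no faulty edge. Let $(t_{i-1},t_i]$ be the first. Then at least $i-1$ faulty edges have labels below $t_i$. Hence one of the $k-i+1$ intervals $[t_j,t_{j+1})$ with $j\ge i$ contains no faulty edge. Take $t=t_i$. ∎

## 3 Realizations with Many Edges

In this section, we prove Theorems 1.1 and 1.2. We begin with the forward direction.

In a $k$-TC graph with $n\ge 2$, every degree is at least $k$. Moreover, the definition gives the following for all $u\neq v$ and $i\in[1,k]$:

$(\ast)$ Some temporal path from $u$ to $v$ avoids the $i-1$ earliest edges of $u$ and the $k-i$ latest edges of $v$.

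Suppose that a vertex $z$ has degree $k$, with edges $e_1,\dots,e_k$ labeled $t_1<\dots<t_k$. Let $v\ne z$ have edges labeled $a_1<\dots<a_p$. Applying $(\ast)$ in both directions gives
$$a_i\le t_i\le a_{p-k+i}\qquad(1\le i\le k).\tag{1}$$

**Lemma 3.1.** *If a sequence with $n\ge3$ is $k$-TC-realizable, then $d_n\ge k$ and $d_{n-1}\ge k+1$.*

*Proof.* If $z$ and $v$ both have degree $k$, then (1) gives $a_i=t_i$ for all $i$. So they have the same edges and form a connected component, which contradicts $n\ge3$. ∎

The next lemma shows that the range of Theorem 1.1 cannot be extended.

**Lemma 3.2.** *Let a $k$-TC graph have a vertex $z$ of degree $k$, and let $L$ be a set of at least three vertices of degree $k+1$. Then $L\cup\{z\}$ is an independent set.*

*Proof.* Put $t_0=-\infty$ and $t_{k+1}=\infty$. By (1), the labels at any vertex of $L$ satisfy $a_i\le t_i\le a_{i+1}$.

Suppose that $e_i=zv$ with $v\in L$. Choose $u\in L\setminus\{v\}$ that is not incident with $e_{i-1}$ (there is no restriction if $i=1$). The $i$-th edge of $u$ is later than $t_{i-1}$. So the path from $u$ to $z$ given by $(\ast)$ lies in $(t_{i-1},t_i]$. It ends with $e_i$, and hence enters $v$ at a time in $(t_{i-1},t_i)$. By time reversal, $v$ also has an edge in $(t_i,t_{i+1})$. Thus $v$ has three labels in $(t_{i-1},t_{i+1})$. But only $a_i$ and $a_{i+1}$ can lie there, a contradiction.

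So $z$ has no neighbor in $L$, and every vertex of $L$ has exactly one edge in each interval $(t_{i-1},t_i)$, $1\le i\le k+1$. Suppose that an edge $f$ in the $i$-th interval joins $u,v\in L$. After reversing time if necessary, $i\le k$. The path from $u$ to $z$ given by $(\ast)$ must start with $f$ and must then leave $v$ by time $t_i$. There is no edge for this. ∎

For $n\ge5$, consider the sequence $((k+1)(n-1)-3,\ k+1,\dots,k+1,\ k)$. It is multigraphical by Theorem 2.1, satisfies both degree conditions, and has $m=(k+1)(n-1)-2$. By Lemma 3.2, a $k$-TC realization would have at least $(k+1)(n-2)+k=m+1$ edges. This proves the last sentence of Theorem 1.1.

### 3.1 Realizability of multigraphical sequences

**Lemma 3.3.** *Every multigraphical sequence with $n\ge4$, $m\ge(k+1)(n-1)-1$, $d_{n-1}\ge k+1$, and $d_n\ge k$ is $k$-TC-realizable.*

*Proof.* We use induction on $m$. Suppose first that $m\ge(k+1)(n-1)$. If $d_2\ge k+2$, decrease $d_1$ and $d_2$ by one. Otherwise, $m\le\sum_{i\ge2}d_i\le(k+1)(n-1)$ forces $d_n=k+1$ and $d_1=m$, and we decrease $d_1$ and $d_n$. In both cases the degree conditions still hold. All entries are now at most $m-1$, because $d_1\le m$ and $d_3\le 2m/3$. So the new sequence is multigraphical. We realize it by induction and add the missing edge.

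Now let $m=(k+1)(n-1)-1$. Put $z=v_n$. Define the *excess* by $c(z)=d_n-k$ and $c(v_i)=d_i-(k+1)$ for $i<n$. The total excess is
$$(k+1)(n-2)-1=k+(k+1)(n-3).$$

*The neighbors of $z$.* We choose $q_1,\dots,q_k\neq z$ so that each vertex $v$ occurs at most $c(v)$ times. Let $b=c(v_2)+\dots+c(v_{n-1})$ and $p=\min(b,\lfloor k/2\rfloor)$. Choose $q_2,q_4,\dots,q_{2p}$ among $v_2,\dots,v_{n-1}$, and let every other $q_j$ be $v_1$. We must check that $c(v_1)\ge k-p$.

- Suppose that $p=\lfloor k/2\rfloor$. We have $c(z)\le c(v_1)+1$, and $c(v)\le c(v_1)$ for $v\ne z$. Hence $n\,c(v_1)\ge(k+1)(n-2)-2\ge nk/2$, and so $c(v_1)\ge\lceil k/2\rceil$.
- Otherwise $p=b$. We have $c(z)\le b+1$, and the total excess is at least $2k+1$. Hence $c(v_1)\ge2k-2b\ge k-b$.

Choose also $q_0\notin\{z,q_1\}$ and $q_{k+1}\notin\{z,q_k\}$. Subtract one unit of excess for each of $q_1,\dots,q_k$. Split the rest arbitrarily into non-negative integer functions $c_0,\dots,c_k$, each of total $n-3$. Note that $q_j=q_{j+1}$ can happen only in the second case above. Then $q_j=v_1$, and $c_j$ vanishes outside $\{v_1,z\}$.

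*The rounds.* For $0\le j\le k$, round $j$ consists of a path from $q_j$ to $q_{j+1}$, called its *spine*, and one *leaf edge* for each vertex other than $z$ outside the spine.

- If $q_j\ne q_{j+1}$, the inner vertices of the spine are the vertices $v\notin\{z,q_j,q_{j+1}\}$ with $c_j(v)>0$. If there are $r$ of them, then there are $n-3-r$ leaves. Attach $c_j(v)-1$ leaves to each inner vertex $v$, and $c_j(v)$ leaves to each $v\in\{z,q_j,q_{j+1}\}$.
- If $q_j=q_{j+1}=v_1$, the spine is this single vertex. Attach $1+c_j(v_1)$ of the $n-2$ leaves to $v_1$, and $c_j(z)$ to $z$.

In round $j$, the vertex $z$ has degree $c_j(z)$ and every other vertex $v$ has degree $1+c_j(v)$. Adding the edges $e_j=zq_j$ for $1\le j\le k$ therefore gives a realization of $\mathbf d$.

*The labels.* Use the order: round $0$, $e_1$, round $1$, …, $e_k$, round $k$. Within a round, walk along the spine, and label the leaf edges at each spine vertex before moving on. Leaf edges at $z$ may go anywhere in their round. For $1\le j\le k$, every vertex reaches $z$ using round $j-1$ and $e_j$, and $z$ reaches every vertex using $e_j$ and round $j$. By Lemma 2.5, $z$ is a $k$-pivot. ∎

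This completes the proof of Theorem 1.1.

### 3.2 Realizability of graphical sequences

**Lemma 3.4.** *Every graphical sequence with $n\ge2$, $d_n\ge1$, and $m\ge2k(n-1)$ has a simple realization $G$ with the following property. The set $C$ of vertices of degree at least $2k$ meets every edge, and $G[C]$ has $2k$ edge-disjoint spanning trees.*

*Proof.* Since $m\le n(n-1)/2$, we have $n\ge4k$. We use induction on $n$. If $d_n\ge2k$, apply Theorem 2.3. Otherwise let $\delta=d_n\le2k-1$. Then $d_\delta\ge2k+1$, since otherwise
$$2m\le(2k-2)(n-1)+2kn<4k(n-1).$$
Lay off $d_n$ by Lemma 2.2. The remaining sequence has at least $2k(n-2)$ edges, and the $\delta$ decreased entries are still at least $2k$. Realize it by induction, and join $v_n$ to the corresponding $\delta$ vertices. They belong to $C$, and $C$ does not change. ∎

*Proof of Theorem 1.2.* Necessity is Lemma 3.1. For sufficiency, take $G$ and $C$ from Lemma 3.4, with trees $T_1,\dots,T_{2k}$. If $d_n=k$, let $h=v_n\notin C$, and let $q_1,\dots,q_k\in C$ be its neighbors. Otherwise choose any $h\in C$ and put $q_1=\dots=q_k=h$.

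For $0\le j\le k$, round $j$ consists of the following edges, in this order:

1. if $j\ge1$, the tree $T_{2j}$, labeled increasingly away from $q_j$;
2. one unused edge at each vertex outside $C\cup\{h\}$;
3. if $j<k$, the tree $T_{2j+1}$, labeled increasingly towards $q_{j+1}$.

Step 2 is possible because these vertices have at least $k+1$ edges, all leading to $C$. Choose a time $t_j$ between rounds $j-1$ and $j$. If $h\notin C$, give the label $t_j$ to the edge $hq_j$. Label all other edges arbitrarily. By Lemma 2.5, $h$ is a $k$-pivot. ∎

## 4 Realizations with Few Edges

In this section, we prove Theorems 1.3 and 1.4. We begin with the lower bound.

**Lemma 4.1.** *Every temporal tree on $p$ vertices has a vertex that reaches at most $1+\log_2p$ vertices, itself included.*

*Proof.* This is clear for $p=1$. Otherwise delete the latest edge, and choose a vertex of the smaller component by induction. Restoring the edge lets it reach at most one more vertex. ∎

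**Lemma 4.2.** *Every $k$-TC graph on $n\ge2$ vertices has at least $(k+3)n/2-\log_2n-2$ edges.*

*Proof.* Call the $n-2$ earliest edges *early* and the others *late*. In the spanning subgraph of early edges, at least two components $X$ and $X'$ are trees, possibly single vertices. Choose $x\in X$ and $x'\in X'$ by Lemma 4.1. Let $R$ be the set of vertices reached from $x$ or $x'$ by early edges. Then
$$|R|\le2+\log_2(|X|\,|X'|)\le2\log_2n .$$

For a vertex $w$, put $\sigma(w)=x$ if $w\notin X$, and $\sigma(w)=x'$ otherwise. Every temporal path from $\sigma(w)$ to $w$ ends with a late edge. Consider the $2(m-n+2)$ pairs $(w,e)$ in which $e$ is a late edge at $w$. Call such a pair *useful* if some temporal path from $\sigma(w)$ to $w$ ends with $e$. Every vertex $w$ is in at least $k$ useful pairs, since otherwise $k-1$ failures would separate it from $\sigma(w)$.

Now let $v\notin R$, and let $e=vw$ be the earliest late edge at $v$. A temporal path from $\sigma(w)$ to $w$ ending with $e$ would reach $v$ by early edges, which is impossible. So $(w,e)$ is not useful. Different vertices $v$ give different pairs. Hence
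$$2(m-n+2)\ge kn+n-2\log_2n,$$
which is the claimed bound. ∎

### 4.1 Realizability

**Definition 4.3.** A *relay graph* has two vertices $h$ and $z$, a set $Y$ of at most three vertices, and four classes $V_0,\dots,V_3$ of the same size $s\ge3$. Class indices are taken modulo $4$. Its edges form consecutive rounds $-2,-1,\dots,k+2$, built as follows.

- **(R1)** For $j\in\{-2,-1,k+1,k+2\}$, round $j$ is a perfect matching between $V_{j-1}$ and $V_j$.
- **(R2)** For $0\le j\le k$, round $j$ is a temporal path $h,a_1,b_1,\dots,a_s,b_s,z$, where $V_{j-1}=\{a_1,\dots,a_s\}$ and $V_j=\{b_1,\dots,b_s\}$. For $j\ge1$, the vertex $a_1$ of round $j$ is the vertex $b_s$ of round $j-1$. We denote it by $q_j$.

The matching edges and the edges $a_\ell b_\ell$ are called *forward edges*. The set $Y$ is then inserted.

- **(R3)** Among the rounds $-1,\dots,k+1$, those of one parity are *marked*. In every marked round $j$, each $y\in Y$ subdivides its own forward edge $ab$, where $a\in V_{j-1}$. The edges $ay$ and $yb$ take the place of $ab$ in time, in this order.
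- **(R4)** If round $-1$ or round $k+1$ is unmarked, it also contains one edge from each $y\in Y$ to $h$ or $z$.

Reversing time turns a relay graph into a relay graph. Round $j$ becomes round $k-j$, the class $V_c$ becomes $V_{k-1-c}$, and $h$ and $z$ are exchanged.

**Lemma 4.4.** *Every vertex of $V_0\cup\dots\cup V_3$ has degree $k+3$. For $1\le i\le k$, every vertex of $V_{i+2}$ has exactly $k-i+1$ edges in rounds $i+2,\dots,k+2$.*

*Proof.* A vertex of $V_c$ occurs only in rounds $j\equiv c,c+1\pmod 4$. In such a round, it has one edge for each of the two conditions $j\le k$ and $j\ge0$ that holds. So its degree is
$$\#\{j\in[-2,k]: j\equiv c,c+1\}+\#\{j\in[0,k+2]:j\equiv c,c+1\}.$$
Shifting the second set by $-2$ gives the complement of the first in $[-2,k]$. The sum is therefore $k+3$.

For the second claim, take $c=i+2$. The two sets now range over $[i+2,k]$ and $[i+2,k+2]$. After the same shift, they partition $[i,k]$. ∎

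**Lemma 4.5.** *Let $1\le i\le k$. If at most $k-i$ edges of rounds $i,\dots,k+2$ are faulty, then $h$ reaches every vertex using only non-faulty edges of these rounds.*

*Proof.* We use induction on $M=k-i$. If $M=0$, nothing is faulty. Round $k$ reaches $z$, $V_{k-1}$, and $V_k$. The next two rounds reach $V_{k+1}$ and $V_{k+2}$. The set $Y$ is reached in round $k$ or $k+1$, whichever is marked.

Let $M\ge1$. If round $i$ contains a faulty edge, apply the induction hypothesis to $i+1$. If round $i+1$ contains two faulty edges, then $M\ge 2$ and we apply it to $i+2$. So assume that round $i$ has no faulty edge and round $i+1$ has at most one.

By the end of round $i$, the vertex $h$ has reached $z$, $V_{i-1}=V_{i+3}$, and $V_i$. If round $i$ is marked, it has also reached $Y$. Call a temporal path a *route* if its first vertex is reached before the path starts.

In round $i+1$, every $b_\ell\in V_{i+1}$ has two edge-disjoint routes. One comes from $a_\ell\in V_i$, possibly through a vertex of $Y$. The other is the next edge of the round, which joins $b_\ell$ to $V_i\cup\{z\}$. Hence all of $V_{i+1}$ is reached by the end of round $i+1$. For each remaining vertex, it suffices to find $M+1$ edge-disjoint routes to it.

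*Case 1: $v\in V_{i+2}$.* By Lemma 4.4, $v$ has $M+1$ edges after round $i+1$. Each of them joins $v$ to $V_{i+1}\cup V_{i+3}\cup\{h,z\}\cup Y$. Each is therefore a route by itself, unless round $i$ is unmarked and the edge is $yv$ with $y\in Y$.

Such an edge $yv$ lies in a marked round $j\equiv i+3\pmod4$ with $j\ge i+3$, and $v$ has at most one such edge in that round. Round $j-2\ge i+1$ is also marked, and contains an edge from $V_{j-3}=V_i$ to $y$. Prepending that edge gives a route. The prepended edges lie in different rounds and are not incident with $v$. So the $M+1$ routes are edge-disjoint.

*Case 2: $y\in Y$ and round $i$ is unmarked.* Round $i+1$ is marked, and its edge from $V_i$ to $y$ is a route. Each later marked round $j$ contains two edges at $y$, with other ends in $V_{j-1}$ and $V_j$.

- If $j\equiv i+1\pmod 4$, both edges are routes.
- If $j\equiv i+3\pmod4$, the edge to $V_{i+3}$ is a route. The other edge joins $y$ to some $a\in V_{i+2}$. We prepend the forward edge at $a$ in the unmarked round $j-1\ge i+2$, which comes from $V_{i+1}$.

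All these routes are edge-disjoint. If $M$ is even, there are $M/2$ marked rounds after round $i+1$, so we have $M+1$ routes. If $M$ is odd, there are $(M-1)/2$ such rounds, so we have $M$ routes. In that case round $k+1$ is unmarked, and (R4) supplies one more. ∎

**Lemma 4.6.** *In a relay graph, $h$ is a $k$-pivot.*

*Proof.* For $1\le j\le k$, let $t_j$ be the label of the first edge $hq_j$ of round $j$, and put $t_0=-\infty$. Fix at most $k-1$ faulty edges. Let $i\in[1,k]$ be smallest such that at most $i-1$ of them have label at most $t_i$. By minimality, at least $i-1$ of them have label at most $t_{i-1}$. Hence no faulty edge lies in $(t_{i-1},t_i]$, and at most $k-i$ have label at least $t_i$.

By Lemma 4.5, $h$ reaches every vertex using labels at least $t_i$.

Rounds $-2,\dots,i-1$ contain at most $i-1$ faulty edges. Apply Lemma 4.5 to the time-reversed graph, with $k-i+1$ in place of $i$. It shows that every vertex reaches $z$ within these rounds. The last edge $q_iz$ of round $i-1$ and the first edge $hq_i$ of round $i$ both lie in $(t_{i-1},t_i]$, so neither is faulty. Appending $z,q_i,h$ gives a walk with non-decreasing labels. Thus every vertex reaches $h$ by time $t_i$. ∎

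To adjust the degrees, we need one more operation.

**Lemma 4.7.** *Let $h$ be a $k$-pivot, and let $ab$ be an edge not incident with $h$. Replace $ab$ by two edges $ah$ and $bh$ that take its place in the time order. Then $h$ is still a $k$-pivot.*

*Proof.* Given faulty edges in the new graph, declare $ab$ faulty in the old graph if $ah$ or $bh$ is faulty. Take a time $t$ as in Definition 2.4. We may lower $t$ until it is the label of an edge at $h$. Then both new edges lie on the same side of $t$ as $ab$. A path to $h$ that uses $ab$ can instead end with one of the new edges. A path from $h$ that uses $ab$ can instead start with one of them. ∎

For $n\ge14$, write $n=4s+2+\rho$ with $0\le\rho\le3$. Let $G_n$ be a relay graph with $|Y|=\rho$ in which the odd rounds are marked.

Each $y\in Y$ has degree $k+4$. Indeed, it lies in $(k+4)/2$ marked rounds if $k$ is even. If $k$ is odd, it lies in $(k+3)/2$ marked rounds and has one edge from (R4). We send the edges of (R4) alternately to $z$ and $h$, starting with $z$. Then $k+1\le\deg h\le\deg z\le k+3$. Summing degrees gives
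$$2|E(G_n)|\le 4s(k+3)+2(k+1)+\rho(k+5)\le(k+3)n+2.\tag{2}$$

*Proof of Theorem 1.3.* Part 1 is Lemma 4.2. For part 2, place $G_n$ on $v_1,\dots,v_n$ with $h=v_1$ and $Y=\{v_2,\dots,v_{\rho+1}\}$. By the hypothesis, the missing degrees $r(v_i)=d_i-\deg v_i$ are non-negative. Their sum is even. The largest is $r(h)$, because $h$ has the largest target degree and the smallest current degree.

If $r(h)\le\sum_{v\ne h}r(v)$, then $r$ is multigraphical, and we add a realization of it.

Otherwise, add $r(v)$ edges $hv$ for each $v\ne h$. Now only $h$ lacks degree, and it lacks an even amount. As long as $\deg h<d_1\le\sum_{i\ge2}d_i$, some edge is not incident with $h$. Lemma 4.7 then raises $\deg h$ by two and changes no other degree. We end with a realization of $\mathbf d$ in which $h$ is a $k$-pivot. ∎

### 4.2 Simple graphs and the logarithmic term

Lemma 4.2, Lemma 4.6, and (2) give the two bounds of Theorem 1.4. The next two lemmas prove its remaining statements.

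**Lemma 4.8.** *If $s>(k+1)(2k+10)$, then $G_n$ can be chosen simple.*

*Proof.* Identify each class with $\mathbb Z_s$, and put $\alpha_j=2j+6$. In round $j$, let the forward edges join $x\in V_{j-1}$ to $x+\alpha_j\in V_j$. For $0\le j\le k$, take $a_\ell=x_j+\ell-1$, where $x_0=0$ and $x_{j+1}=x_j+\alpha_j-1$. Then $b_s=x_{j+1}$, as (R2) requires.

Between the two classes, round $j$ uses only the differences $\alpha_j$ and $\alpha_j-1$. So different rounds use different pairs of vertices. The values $x_0,\dots,x_{k+1}$ are distinct modulo $s$, so $h$ and $z$ have no parallel edges to the classes.

Finally, in each marked round, let each $y\in Y$ subdivide a forward edge that avoids its previous neighbors and is not taken by another vertex of $Y$. At most $k+6<s$ forward edges are excluded. ∎

**Lemma 4.9.** *For every $L\ge1$ and $n=2^{L+2}+L-3$, there is a $2$-TC graph on $n$ vertices with $(5n-5-L)/2$ edges.*

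*Proof.* Take vertices $h,w_1,\dots,w_L$ and disjoint sets $P_j,Q_j$ of size $2^{j-1}$ for $1\le j\le L$. Give every vertex $b$ of these sets a new *partner* vertex $b'$. There are $n$ vertices in total, of which $(n-1-L)/2$ are partners. The edges come in three phases.

*Phase 1* consists of the following edges, in this order:

1. all edges $bb'$;
2. all edges between $w_j$ and $Q_j$, for each $j$;
3. all edges $w_jh$;
4. for $j=L,\dots,1$, a perfect matching between $P_j$ and $\{h\}\cup P_1\cup\dots\cup P_{j-1}$.

This is a spanning tree along which every vertex reaches $h$.

*Phase 2* joins $h$ to every partner.

*Phase 3* is the time reversal of Phase 1, with each $P_j$ exchanged with $Q_j$. In it, $h$ reaches every vertex.

There are $2(n-1)+(n-1-L)/2$ edges, as claimed. If Phases 1 and 3 are intact, the graph is temporally connected. By symmetry, it remains to consider one faulty edge in Phase 1. Then Phase 3 is intact, so any vertex that reaches $h$ before Phase 3 reaches everyone.

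Every partner reaches $h$ in Phase 2. A vertex $b$ of some $P_j$ or $Q_j$ reaches $h$ through $b'$, unless $bb'$ is faulty. In that case, its path to $h$ in Phase 1 is intact.

A vertex $w_j$ reaches $h$ directly, unless $w_jh$ is faulty. In that case, it reaches all of $Q_j$ in Phase 1. The $j$-th matching of Phase 3 then passes its secret to $\{h\}\cup Q_1\cup\dots\cup Q_{j-1}$. The rest of Phase 3 passes it to everyone else. ∎

Since $L\ge\log_2n-3$, this graph has at most $5n/2-\frac12\log_2n-1$ edges. This completes the proof of Theorem 1.4.

## 5 Realizations of Directed Graphs

In a directed temporal graph, temporal paths follow the direction of the arcs. All other definitions are unchanged.

*Proof of Theorem 1.5.* $(\Rightarrow)$ The degree conditions are clear. For completeness, we include the short proof of the bound on $m$ from [3]. The $n-2$ earliest arcs form a disconnected spanning subgraph. So for each vertex $v$, there is a vertex $u$ such that every temporal path from $u$ to $v$ ends with a later arc. At least $k$ later arcs must therefore enter $v$. Hence $m\ge n-2+kn$.

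$(\Leftarrow)$ Fix a vertex $h$. Choose non-negative integers $p(v)$ with sum $n-1$ such that
$$1\le p(h)\le d^-(h)-k+1\qquad\text{and}\qquad p(v)\le d^-(v)-k\quad\text{for }v\ne h.$$
This is possible because the upper bounds sum to $m-kn+1\ge n-1$.

There is a spanning tree rooted at $h$ in which each $v$ has $p(v)$ children. To build it, list $h$ first and the vertices with $p(v)=0$ last, and assign children in this order. Direct its arcs towards $h$. In the same way, using $d^+$, construct a spanning tree directed away from $h$.

Form $k+1$ rounds: the first tree, then $k-1$ directed Hamiltonian cycles starting and ending at $h$, then the second tree. Label each round increasingly along its direction. No in-degree or out-degree exceeds its target. If at most $k-1$ arcs fail, two rounds are intact. Every vertex reaches $h$ in the earlier one, and $h$ reaches every vertex in the later one. So this graph is $k$-TC.

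Add arbitrary arcs to reach the target degrees, temporarily allowing loops. Suppose that there is a loop at $w$. The sequence has a loopless realization, so $d^+(w)+d^-(w)\le m$. Hence at most $m-1$ arcs are incident with $w$, and some arc $(a,b)$ is not.

Delete the loop, and replace $(a,b)$ by $(a,w)$ and $(w,b)$, which take its place in time in this order. All degrees are unchanged. The graph stays $k$-TC, because the failure of either new arc can be treated as a failure of $(a,b)$. Repeating this step removes all loops. ∎

## 6 Conclusion

We extended the realization problem of [4] to every connectivity $k$. For directed multigraphs, the characterization is complete. For undirected multigraphs, we determined the exact number of edges from which the two degree conditions suffice. We also determined the least possible number of edges up to an additive $O(\log n)$. All our proofs of realizability are constructive.

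The undirected characterization is still incomplete. Between the edge bounds of Theorems 1.3 and 1.1, two kinds of sequences with $n\ge 14$ remain unclassified. The first kind satisfies the conditions of Lemma 3.1 but has an entry below $k+3$. The second kind has $d_4=d_n=k+3$ and $n\not\equiv2\pmod4$. Lemma 4.9 shows that a full answer must involve a logarithmic term already for $k=2$.

It is also open whether Theorem 1.2 holds in the whole range of Theorem 1.1, and what replaces Theorem 1.5 for simple digraphs.
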